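\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\Pres}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\SD}{SD}
\DeclareMathOperator{\PD}{D}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rec}{Rec}

\title{Symmetric Diagram Groups have Solvable Simultaneous Conjugacy Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

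\begin{document}

\maketitle

\section{Introduction}

This paper gives an algorithm for the simultaneous conjugacy problem in the topological full groups of edge shifts and, more generally, in all symmetric diagram groups over finite semigroup presentations.
The problem asks whether a single element conjugates one finite tuple to another.
It can be unsolvable in a finitely presented group whose ordinary conjugacy problem is solvable \cite[Appendix]{BH05}.

The topological full groups of irreducible edge shifts were studied by Matui \cite{Mat15}.
Tarocchi solved the ordinary conjugacy problem for them, and for the groups $\G(\Gamma|Y)$ of piecewise-canonical homeomorphisms of arbitrary edge shifts, in \cite{Tar25}.
He then extended the solution in \cite{Tar26} to the symmetric diagram groups $\SD_w(\Pres)$ of \cite{GS97,Far05}.
Both papers build on the closed strand diagrams of \cite{BM14}, and their conjugacy theorems are the case $k=1$ of our main result.

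\begin{theorem}\label{thm:main}
There is an algorithm that, given a finite semigroup presentation $\Pres$, a word $w$ and tuples $(g_1,\dots,g_k)$ and $(g'_1,\dots,g'_k)$ in $\SD_w(\Pres)$, decides whether some $f\in\SD_w(\Pres)$ satisfies $fg_if^{-1}=g_i'$ for all $i$, and finds such an $f$ if there is one.
In particular, every group $\G(\Gamma|Y)$ has solvable simultaneous conjugacy problem.
\end{theorem}

This covers the Higman--Thompson groups, the Houghton groups and $QV$.
To our knowledge it is new even for Thompson's group $V$.
By contrast, already the ordinary problem is unsolvable in the Brin--Thompson groups $nV$ for $n\geq2$ (see \cite{Sal26}).
We do not estimate the running time of the algorithm.

The proof also describes centralizers.
For earlier descriptions in the Higman--Thompson groups, see \cite{BBG13} for cyclic subgroups and \cite{MMN} for finite ones.

\begin{theorem}\label{thm:centralizers}
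The centralizer of a finitely generated subgroup of $\SD_w(\Pres)$ is a direct product $C_1\times C_2$.
The factor $C_1$ is trivial or is the centralizer of a finite subgroup in some $\SD_v(\Pres)$.
The factor $C_2$ is finitely generated and virtually abelian, and generators for it can be computed.
\end{theorem}

Guba and Sapir asked whether simultaneous conjugacy is decidable in the planar diagram groups $\PD_w(\Pres)$, or at least in Thompson's group $F$.
Kassabov and Matucci settled the case of $F$ \cite{KM12}.
We answer the general question under the hypothesis that Guba and Sapir use for single elements.
Some such hypothesis is needed, by \cite[Example 15.22]{GS97}.

\begin{theorem}\label{thm:planar}
If the finite presentation $\Pres$ defines a semigroup with solvable word problem, then every $\PD_w(\Pres)$ has solvable simultaneous conjugacy problem.
\end{theorem}

In place of closed diagrams we use free algebras, as Higman did for the groups $V_{n,r}$ \cite{Hig74,BDR16}.
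Higman splits one automorphism into a periodic part and a regular infinite part.
Our main structural step, Theorem~\ref{thm:splitting}, does this for any finitely generated group of automorphisms.
It takes place in the median graph underlying Farley's cube complex \cite{Far05}, and it uses a pigeonhole argument on nested hyperplanes of the kind found in \cite{Sag95,GLU}.
The finite parts of two actions are compared by a direct adaptation of the loops semigroup of \cite{Tar25,Tar26}.
On the remaining parts, a conjugator is determined by a finite choice and finitely many integers, and we show that the admissible integers are definable in Presburger arithmetic.
Equations with unknown exponents are treated in a similar spirit for graph groups in \cite{LZ18}.

\subsection{Basic definitions, notations and conventions}\label{sub:conventions}

Maps act on the left.
We fix a finite semigroup presentation $\Pres=\langle\Sigma\mid R\rangle$ and refer to the letters as \textbf{colors}.
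Both sides of a relation are non-empty words.
The reverse of $r=(u,v)$ is $\bar r=(v,u)$.
As usual $R$ is disjoint from the set $\bar R$ of its reverses, and we put $R^\pm=R\sqcup\bar R$.

A graph is \textbf{median} if, for any three vertices, exactly one vertex lies on a geodesic between each two of them.
These graphs are the $1$-skeleta of CAT(0) cube complexes.
A set of vertices is \textbf{convex} if it contains all geodesics between its elements.
A subset of $\Z^p$ is \textbf{Presburger} if it is first-order definable in $(\Z,+,<)$, and to compute it means to compute a defining formula.
We rely on the following results.

\begin{enumerate}
\item[(F1)] A group acting on a median graph with a bounded orbit stabilizes a finite cube \cite{Ger98,Rol98}.
\item[(F2)] Let $t$ be an automorphism of a median graph such that no power of $t$ swaps the two sides of a hyperplane. Then $t$ fixes a vertex or translates along a bi-infinite geodesic \cite{Hag23}.
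\item[(F3)] A Presburger set can be effectively written as a finite union of sets $b+\N q_1+\dots+\N q_l$. In particular, its emptiness is decidable \cite{GS66}.
\item[(F4)] In a finite automaton whose transitions have weights in $\N^2$, the total weights of the runs between two given states form a computable Presburger set \cite{Par66}.
\item[(F5)] The word problem for finitely presented commutative monoids is uniformly solvable (see \cite{MM82}).
\end{enumerate}


\section{Diagram groups as automorphism groups}

We first realize $\SD_w(\Pres)$ as the automorphism group of a free algebra.

\subsection{Free algebras}

\begin{definition}
An \textbf{algebra} is a colored set $A=\bigsqcup_{\sigma\in\Sigma}A_\sigma$ together with a bijection
\[ r=(r_1,\dots,r_n)\colon A_{u_1}\times\dots\times A_{u_m}\to A_{v_1}\times\dots\times A_{v_n} \]
for each $r=(u_1\cdots u_m,\,v_1\cdots v_n)\in R^\pm$, such that $\bar r$ is the inverse of $r$.
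Homomorphisms preserve colors and commute with the operations $r_j$.
\end{definition}

The \textbf{free algebra} $A(X)$ on a finite colored set $X$ consists of the well-colored terms in $X$ modulo the rules
\[ \bar r_i\big(r_1(a),\dots,r_n(a)\big)\longrightarrow a_i, \qquad a=(a_1,\dots,a_m),\quad r\in R^\pm. \]
These rules shorten terms.
A critical overlap arises only when $a=(\bar r_1(b),\dots,\bar r_m(b))$, and then both ways of rewriting lead to $\bar r_i(b)$.
By the critical pair lemma \cite{BN98}, every element is represented by a unique reduced term, its \textbf{$X$-normal form}.
The height of this term is the \textbf{$X$-height} of the element.

A \textbf{basis} of an algebra $A$ is a finite subset $X$ that generates $A$ freely.
From now on $A$ is an algebra with a basis.
We write $\gen{T}$ for the subalgebra generated by $T$.
If $T$ is part of a basis $X$, then $\gen T$ is free on $T$ and consists of the elements whose $X$-normal forms only involve $T$.

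\subsection{Cells and moves}

\begin{definition}
A \textbf{cell} is a pair $c=(r,a)$, where $r\in R^\pm$ and $a$ is in the domain of $r$.
Its \textbf{inputs} are the entries of $a$, its \textbf{outputs} are the entries of $r(a)$, and its \textbf{reverse} is $\bar c=(\bar r,r(a))$.
Given a basis $X$, let $\omega(X)$ be the set of cells $(r,a)$ such that the terms $r_j(a)$ are reduced when $a$ is written in $X$-normal form.
\end{definition}

The term $r_j(a)$ fails to be reduced exactly when the entries of $a$ are reduced terms $\bar r_1(b),\dots,\bar r_m(b)$.
Uniqueness of normal forms therefore gives the following.
\begin{enumerate}
\item[(O1)] For each cell $c$, exactly one of $c$ and $\bar c$ belongs to $\omega(X)$.
\item[(O2)] No element of $X$ is an output of a cell of $\omega(X)$. Every other element is an output of exactly one cell of $\omega(X)$, in exactly one position. This cell is its \textbf{$X$-parent}.
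\end{enumerate}
The \textbf{$X$-height} of a cell of $\omega(X)$ is the common $X$-height of its outputs.
It exceeds the $X$-heights of the inputs.

Suppose that the inputs of $c$ are distinct elements of $X$, so that $c\in\omega(X)$.
The \textbf{move} at $c$ replaces these inputs by the outputs of $c$.
We denote the resulting set by $X^c$.

\begin{lemma}\label{lem:move}
The set $X^c$ is a basis, and $\omega(X^c)=(\omega(X)\setminus\{c\})\cup\{\bar c\}$.
\end{lemma}

\begin{proof}
Since $r$ is a bijection in every algebra, color-preserving maps from $X^c$ to an algebra correspond bijectively to such maps from $X$.
Hence $X^c$ is a basis.
It contains the inputs of $\bar c$, so $\bar c\in\omega(X^c)$.

By (O1), it remains to show that each $d\in\omega(X)\setminus\{c\}$ belongs to $\omega(X^c)$.
We use induction on $X$-height.
Suppose that $\bar d\in\omega(X^c)$ and let $a$ be an input of $d$.
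Then $a\notin X^c$, and $\bar d$ is its $X^c$-parent.
If $a\in X$, then $a$ is an input of $c$, so $\bar d=\bar c$, a contradiction.
Otherwise the $X$-parent $e$ of $a$ differs from $c$, and $e\in\omega(X^c)$ by induction.
Then $e=\bar d$, which contradicts (O1) for $X$.
\end{proof}

For bases $X$ and $Y$, let $W(X,Y)=\omega(X)\setminus\omega(Y)$.
The cells of $W(Y,X)$ are the reverses of those of $W(X,Y)$.

\begin{lemma}\label{lem:W}
Let $X$ and $Y$ be bases of $A$.
\begin{enumerate}
\item[(a)] Let $a$ be an input of $c\in W(X,Y)$. Then $a\notin Y$, and $a$ occurs only once among the inputs of the cells of $W(X,Y)$. Moreover, either $a\in X$ or the $X$-parent of $a$ belongs to $W(X,Y)$.
\item[(b)] The set $W(X,Y)$ consists of the $X$-parents of the non-variable subterms of the $X$-normal forms of the elements of $Y$. In particular, it is finite.
\item[(c)] One can pass from $X$ to $Y$ by moving once at each cell of $W(X,Y)$.
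\item[(d)] If $S\subseteq X\cap Y$, then $\gen{X\setminus S}=\gen{Y\setminus S}$, and this subalgebra contains the inputs and outputs of all cells of $W(X,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $a$ is an output of $\bar c\in\omega(Y)$, so the first two claims follow from (O2) for $Y$.
If $a$ has an $X$-parent $e$, then $e\neq\bar c$ by (O1), and so $e\notin\omega(Y)$ by (O2).

(b) The $X$-parent of an element of $Y\setminus X$ belongs to $W(X,Y)$ by (O2).
By (a), so do the $X$-parents of its non-variable subterms.
Conversely, let $b$ be an output of a cell of $W(X,Y)$.
By (a) applied to $W(Y,X)$, either $b\in Y$ or $b$ is an input of a cell of $W(X,Y)$ whose outputs have smaller $Y$-height than $b$.
Repeating this, we reach an element of $Y$ that has $b$ as a subterm.

(c) If $W(X,Y)$ is empty, then $X=Y$ by (O1) and (O2).
Otherwise choose $c\in W(X,Y)$ of least $X$-height.
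By (a), its inputs are distinct elements of $X$.
Since $W(X^c,Y)=W(X,Y)\setminus\{c\}$, we conclude by induction.

(d) By (a), no move in (c) has an input in $S$.
Each of these moves therefore preserves the subalgebra generated by the rest of the basis.
\end{proof}

Thus the bases can be enumerated by performing moves.
We can compute the sets $W(X,Y)$, and we can convert normal forms from one basis to another by substituting along the moves.

\subsection{The graph of bases}

Join two bases by an edge when they differ by a move.
By Lemmas~\ref{lem:move} and~\ref{lem:W}, the distance from $X$ to $Y$ is $|W(X,Y)|$.

\begin{proposition}\label{prop:median}
The graph of bases is median.
No automorphism of $A$ swaps the two sides of a hyperplane.
\end{proposition}

\begin{proof}
A basis $M$ is a median of $X,Y,Z$ exactly when $\omega(M)$ is the \emph{majority} of $\omega(X),\omega(Y),\omega(Z)$, that is, the set of cells lying in at least two of them.
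This gives uniqueness.
If $W(X,Y)\cap W(X,Z)$ is empty, we can take $M=X$.
Otherwise, by Lemma~\ref{lem:W}(a), we can move $X$ at a cell of least $X$-height in this intersection.
This preserves the majority and shrinks the intersection, so $M$ exists by induction.

Opposite edges of a square, oriented in the same direction, are moves at the same cell.
An automorphism swapping the sides of a hyperplane would thus send some cell $(r,a)$ to its reverse.
This is impossible, as automorphisms preserve the label $r$.
\end{proof}

\subsection{The groups \texorpdfstring{$\SD_w(\Pres)$ and $\G(\Gamma|Y)$}{SD(P) and G(Gamma|Y)}}

Recall that a \textbf{symmetric diagram} is a finite acyclic network of \emph{transistors} and colored \emph{wires}, with an ordered list of wires entering at the top and an ordered list leaving at the bottom.
Each transistor has a label $(u,v)\in R^\pm$, ordered incoming wires that spell $u$ and ordered outgoing wires that spell $v$.
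A \emph{dipole} is a transistor labeled $r$ whose outgoing wires are, in order, the incoming wires of a transistor labeled $\bar r$.
The group $\SD_w(\Pres)$ consists of the diagrams whose top and bottom spell $w$, up to canceling dipoles, with stacking as the product.
Let $X_w$ be the ordered colored set of positions of $w$.

\begin{proposition}\label{prop:aut}
There is a computable isomorphism $\SD_w(\Pres)\to\Aut A(X_w)$.
\end{proposition}

\begin{proof}
Assign the elements of $X_w$ to the top wires of a diagram.
Whenever the incoming wires of a transistor labeled $r$ carry a tuple $a$, assign the terms $r_j(a)$ to its outgoing wires.
The bottom wires then carry an ordered basis that spells $w$, and we take the automorphism sending $X_w$ to it.
This is compatible with stacking and with dipole cancellation.
The resulting homomorphism is onto by Lemma~\ref{lem:W}(c).

For injectivity, consider a diagram without dipoles.
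We claim that its wires carry pairwise distinct reduced terms, and we check this one transistor at a time from the top.
Let the next transistor have label $r$ and incoming terms $a$.
If $r_j(a)$ is not reduced, then $a_i=\bar r_i(b)$ for some $b$ and all $i$.
Since the earlier terms are distinct, the incoming wires all leave one transistor labeled $\bar r$, in order, and we have a dipole.
If $r_j(a)$ has appeared earlier, then two transistors share their incoming wires, which is absurd.
This proves the claim.
If there is a transistor, some bottom wire therefore carries an element outside $X_w$.
So only the trivial diagram represents the identity.
\end{proof}

\begin{example}\label{ex:shift}
Let $\Gamma$ be a finite graph, normalized as in \cite[Subsection 2.2]{Tar25}: each vertex has an outgoing edge, and if it has only one then that edge is a loop.
Take the vertices as colors.
For each vertex $v$ with $d\geq2$ outgoing edges, ending at $v_1,\dots,v_d$, take the relation $(v,v_1\cdots v_d)$.
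After their degenerate points are erased, the $\Gamma$-strand diagrams of \cite{Tar25} are the symmetric diagrams over this presentation $\Pres_\Gamma$, and reductions of types 1 and 2 are dipole cancellations.
By \cite[Proposition 3.3]{Tar25}, we have $\G(\Gamma|Y)\cong\SD_w(\Pres_\Gamma)$ for any word $w$ listing the multiset $Y$ (see also \cite{Tar26}).
One vertex with two loops and a one-letter word give $V$.
\end{example}


\section{Recurrent cells and conjugacy classes}

Let $\FF$ be the free group on $s_1,\dots,s_k$.
By an \textbf{action} we mean an algebra with a basis on which $\FF$ acts by automorphisms.
Isomorphisms of actions are required to be equivariant.
By Proposition~\ref{prop:aut}, a $k$-tuple in $\SD_w(\Pres)$ is an action on $A(X_w)$, and the simultaneous conjugators between two tuples are the isomorphisms between their actions.

\subsection{Recurrent cells}

A cell $d$ \textbf{follows} a cell $c$ if some output of $c$ is an input of $d$ and $d\neq\bar c$.
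A \textbf{chain} is a sequence of cells, each following the previous one.
Reversing a chain and all of its cells gives a chain.
For every basis $X$ we have:
\begin{enumerate}
\item[(O3)] If $c\in\omega(X)$ and $d$ follows $c$, then $d\in\omega(X)$ and $d$ has larger $X$-height than $c$.
\end{enumerate}
Indeed, $\bar d$ and $c$ are distinct cells with a common output, so $\bar d\notin\omega(X)$.

\begin{definition}
Let $A$ be an action and let $h\in\FF$.
A cell $c$ is \textbf{$h$-recurrent} if there is a chain $c=c_0,\dots,c_l=hc$ with $l\geq1$.
It is \textbf{recurrent} if it is $h$-recurrent for some $h$.
The \textbf{recurrent part} $\Rec(A)$ is the subalgebra generated by the inputs of all recurrent cells.
The action is \textbf{recurrent} if $\Rec(A)=A$.
\end{definition}

The subalgebra $\Rec(A)$ is invariant, and isomorphisms of actions match recurrent parts.
All cells of a chain as above are themselves $h$-recurrent.
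The chain thus lies in $\Rec(A)$, and so $\Rec(\Rec(A))=\Rec(A)$.

\begin{lemma}\label{lem:recurrent}
If $c$ is $h$-recurrent and $X$ is any basis, then $h^nc\in W(X,hX)$ for some $n\in\Z$.
Each input of $c$ has an infinite orbit under $h$.
\end{lemma}

\begin{proof}
By (O3), the set $I=\{n\mid h^nc\in\omega(X)\}$ is closed upwards, and the $X$-height of $h^nc$ is strictly increasing on $I$.
Hence $I\neq\Z$.
The same argument for the $h^{-1}$-recurrent cell $\bar c$ shows that $I\neq\emptyset$.
If $n=\min I$, then $h^nc\in\omega(X)\setminus\omega(hX)$.
The cells $h^j\bar c$ with $j<n$ belong to $\omega(X)$ and have distinct $X$-heights, which proves the second claim.
\end{proof}

\begin{lemma}\label{lem:upper}
If $X=S\sqcup T$ is a basis and $S$ is invariant, then $\gen T$ is invariant and contains $\Rec(A)$.
\end{lemma}

\begin{proof}
For each $h\in\FF$ we have $hX=S\sqcup hT$.
By Lemma~\ref{lem:W}(d), $\gen{hT}=\gen T$ and this subalgebra contains the inputs of the cells of $W(X,hX)$.
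Now apply Lemma~\ref{lem:recurrent}.
\end{proof}

\subsection{Splitting an action}

A \textbf{splitting} of an action $A$ is a basis $S\sqcup T$ such that $S$ is invariant and $\gen T=\Rec(A)$.
We call $\gen S$ its \textbf{finite part}, since $\FF$ acts on it through a finite group.

\begin{theorem}\label{thm:splitting}
Every non-empty invariant convex set $\K$ of bases contains a splitting.
\end{theorem}

\begin{proof}
Let $B=\Rec(A)$.
Call a cell \emph{outer} if one of its inputs is not in $B$.
Since $B$ is a subalgebra, this is the same as having an output that is not in $B$.
The set $N$ of outer cells is invariant, is closed under reversal and contains no recurrent cell.
Fix $X\in\K$.
We first bound $|W(X,hX)\cap N|$ independently of $h\in\FF$.

Let $E$ be the union of the finite sets $W(X,s_i^{\pm1}X)$.
Writing $h$ as a product of generators, we see that each cell of $W(X,hX)$ is a translate of a cell of $E$.
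If two terms of a chain lie in the same orbit, then they are recurrent.
So a chain of outer cells of $W(X,hX)$ has at most $|E|$ terms.

Let $c\in W(X,hX)$ be outer, and choose an input $a\notin B$.
If $a\notin X$, then the $X$-parent of $a$ is outer, belongs to $W(X,hX)$ by Lemma~\ref{lem:W}(a), and is followed by $c$.
Continuing backwards, we find that $c$ ends a chain of outer cells of $W(X,hX)$ whose first cell has an input in $X$.
Each element is an input of at most one cell of $W(X,hX)$.
If $\mu$ bounds the lengths of the sides of the relations, there are thus at most $|X|$ choices for the first cell of such a chain and at most $\mu$ choices for each later one.
Therefore
\begin{equation}\label{eq:bound}
|W(X,hX)\cap N|\leq|X|\,\big(1+\mu+\dots+\mu^{|E|}\big).
\end{equation}

Next, form a graph $\K_N$ whose vertices are the sets $\omega(Y)\cap N$ with $Y\in\K$.
Two of them are adjacent if they differ by reversing one cell.
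Projecting geodesics of $\K$ shows that the distance between the vertices given by $Y$ and $Z$ is $|W(Y,Z)\cap N|$.
As $\K$ is closed under medians, the vertex set of $\K_N$ is closed under majority, and so $\K_N$ is median.
By \eqref{eq:bound} and (F1), $\FF$ stabilizes a cube of $\K_N$.
The directions of this cube correspond to distinct pairs $\{c,\bar c\}$.
Exactly one of its vertices contains, from each of these pairs, the cell with label in $R$, and this vertex is fixed.
We have found $Y\in\K$ such that $W(Y,hY)\cap N=\emptyset$ for all $h\in\FF$.

The moves from $Y$ to $hY$ then only remove and insert elements of $B$.
Hence $Y\setminus B=hY\setminus B=h(Y\setminus B)$, so $S=Y\setminus B$ is invariant.
For $T=Y\cap B$, Lemma~\ref{lem:upper} gives $B\subseteq\gen T\subseteq B$.
\end{proof}

\begin{proposition}\label{prop:product}
Let $S\sqcup T$ and $S'\sqcup T'$ be splittings of actions $A$ and $A'$.
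Restriction is a bijection from the isomorphisms $A\to A'$ to the pairs of isomorphisms $\gen S\to\gen{S'}$ and $\gen T\to\gen{T'}$.
\end{proposition}

\begin{proof}
An isomorphism $f$ maps $\Rec(A)$ onto $\Rec(A')$, so $f(T)$ and $T'$ are bases of the same subalgebra.
Performing the moves between them on the basis $f(S)\sqcup f(T)$, we see that $f(S)\sqcup T'$ is a basis of $A'$.
Lemma~\ref{lem:W}(d) now gives $\gen{f(S)}=\gen{S'}$.
Conversely, $A$ is the coproduct of $\gen S$ and $\gen T$, and likewise for $A'$, so each pair of isomorphisms extends uniquely.
\end{proof}

\subsection{A partial algorithm for the simultaneous conjugacy problem}

Let $S\sqcup T$ be a basis with $S$ invariant.
A \textbf{certificate} for it consists of:
\begin{itemize}
\item elements $a_1,\dots,a_p\in A$ and $h_1,\dots,h_p\in\FF$, with chains showing that each $a_i$ is an input of an $h_i$-recurrent cell;
\item for each $y\in T$, a term $u_y$ such that $y=u_y(a_1,\dots,a_p)$.
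\end{itemize}
By Lemma~\ref{lem:upper}, a certificate exists if and only if $S\sqcup T$ is a splitting.

\begin{algorithm}\label{alg:main}
The input consists of two actions $A$ and $A'$.
\begin{description}
\item[Step 1:] Find splittings $S\sqcup T$ of $A$ and $S'\sqcup T'$ of $A'$, with certificates.
\item[Step 2:] Decide whether the finite parts $\gen S$ and $\gen{S'}$ are isomorphic.
\item[Step 3:] Decide whether the recurrent parts $\gen T$ and $\gen{T'}$ are isomorphic.
\end{description}
By Proposition~\ref{prop:product}, $A$ and $A'$ are isomorphic exactly when Steps 2 and 3 both succeed.
\end{algorithm}

Step 1 is an exhaustive search.
A candidate can be checked with normal forms, and the search ends by Theorem~\ref{thm:splitting}.
The next two sections deal with Steps 2 and 3.


\section{The finite part and commutative monoids}

Let $M(\Pres)$ be the commutative monoid presented by $\Pres$.
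For an invariant basis $S$ and a finite transitive $\FF$-set $\Omega$, let $\lambda_\Omega(S)$ be the multiset of colors of those orbits of $S$ that are isomorphic to $\Omega$.
When $k=1$, the size of $\Omega$ is the winding number of \cite{Tar25}.

\begin{proposition}\label{prop:finite}
Two actions with invariant bases $S$ and $S'$ are isomorphic if and only if $\lambda_\Omega(S)=\lambda_\Omega(S')$ in $M(\Pres)$ for every $\Omega$.
\end{proposition}

\begin{proof}
Let $c$ be a cell with label $r$ whose inputs lie in distinct orbits of $S$ and all have the same stabilizer $K$.
Distinct translates of $c$ have disjoint inputs, so we can move at all of them.
We call this an \emph{orbit move}.
It replaces the orbits of the inputs by the orbits of the outputs, which by (O2) are distinct and isomorphic to $\Omega=\FF/K$.
Thus it applies the relation $r$ to $\lambda_\Omega(S)$ and leaves the other multisets unchanged.
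Every application of a relation to $\lambda_\Omega(S)$ can be realized in this way: identify the relevant orbits with $\Omega$ and use as inputs the elements that correspond to one point of $\Omega$.
If all the equalities hold, orbit moves therefore turn $S$ into a basis that is isomorphic to $S'$ as a colored $\FF$-set, and the actions are isomorphic.

For the converse, we may assume that $S$ and $S'$ are invariant bases of the same action.
Then $W(S,S')$ is invariant.
If it is not empty, choose a cell $c$ in it of least $S$-height, so that the inputs $a_1,\dots,a_m$ of $c$ belong to $S$.
If $ha_i=a_j$, then $hc$ and $c$ share an input, so $hc=c$ and $i=j$ by Lemma~\ref{lem:W}(a).
The $a_i$ thus lie in distinct orbits and have the same stabilizer as $c$.
The orbit move at $c$ brings $S$ closer to $S'$, and we conclude by induction.
\end{proof}

Only the finitely many $\Omega$ that occur in $S$ or $S'$ matter, so (F5) settles Step 2.


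\section{The recurrent part and Presburger arithmetic}

We will translate Step 3 into equations whose unknowns are exponents.
We first show how to solve such equations.

\subsection{Normal forms along an orbit}

Fix a basis $X$ of $A$.
The \textbf{positions} of a term are the sequences of argument indices that lead from its root to its subterms.
The \textbf{symbol} at a position is the operation or variable found there.

\begin{lemma}\label{lem:ray}
Given $t\in\Aut A$, one can compute a basis $Y$ such that $t^lW(Y,tY)\subseteq\omega(X)$ for all $l\geq0$.
\end{lemma}

\begin{proof}
We first prove existence, using (F2) and Proposition~\ref{prop:median}.
If $t$ fixes a basis, that basis will do.
Otherwise let $Y_0$ lie on a geodesic translated by $t$.
The sets $t^lW(Y_0,tY_0)$ with $l\geq0$ are then pairwise disjoint subsets of $\omega(Y_0)$.
Only finitely many of them meet $W(Y_0,X)$, so $Y=t^nY_0$ works for large $n$.

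To find $Y$ by exhaustive search, we need a finite test.
Put $W_l=t^lW(Y,tY)=W(t^lY,t^{l+1}Y)$ and $q=|Y|$.
We claim that if $W_0,\dots,W_q$ are contained in $\omega(X)$, then so is every $W_l$.
Let $d\in W_l$ with $l>q$, and use induction on $l$ and then on the $t^lY$-height of $d$.
Choose an input $a$ of $d$ and note that $a\notin t^{l+1}Y$.

If $a\notin t^lY$, its $t^lY$-parent $c$ belongs to $W_l$ and has smaller height than $d$.
Suppose instead that $a\in t^lY$.
Then $a$ cannot belong to $t^jY$ for all $j$ with $l-q\leq j\leq l$.
Indeed, two of the $q+1$ elements $t^{-j}a\in Y$ would coincide, so $a$ would have period at most $q$ under $t$ and would belong to $t^{l+1}Y$.
Hence $a\in t^{j+1}Y\setminus t^jY$ for some $j$ with $l-q\leq j<l$, and its $t^jY$-parent $c$ belongs to $W_j$.

In both cases $a$ is an output of a cell $c\in W_{l-q}\cup\dots\cup W_l$, and $c\in\omega(X)$ by induction.
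The cells $t^{q-l}c$ and $t^{q-l}d$ belong to $W_0\cup\dots\cup W_q\subseteq\omega(X)$, so $d\neq\bar c$.
Thus $d$ follows $c$, and $d\in\omega(X)$ by (O3).
\end{proof}

Given $t$ and $Y$ as in Lemma~\ref{lem:ray}, we build a finite weighted automaton.
Let $Z$ consist of $Y$, $tY$ and the inputs and outputs of the cells of $W(Y,tY)$.
Let $Z_0$ be the set of subterms of the $X$-normal forms of the elements of $Y$.
The set of states is the disjoint union of $Z$ and $Z_0$.
\begin{itemize}
\item If $z\in Z\setminus Y$, its $Y$-parent $(r,(z_1,\dots,z_m))$ belongs to $W(Y,tY)$ by Lemma~\ref{lem:W}, and $z=r_j(z_1,\dots,z_m)$ for a unique $j$.
The state $z$ has symbol $r_j$ and, for each $i$, a transition to $z_i\in Z$ that reads $i$ and has weight $0$.
\item A state $z\in Y$ has no symbol and has two silent transitions.
One has weight $1$ and goes to $tz\in Z$.
The other has weight $0$ and goes to the copy of $z$ in $Z_0$.
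\item A state in $Z_0$ has the symbol at its root and, for each $i$, a transition to its $i$-th argument that reads $i$ and has weight $0$.
\end{itemize}
A run is \textbf{$n$-valid} if it ends in $Z$ and has weight at most $n$, or ends in $Z_0$ and has weight exactly $n$.

\begin{lemma}\label{lem:automaton}
Let $y\in Y$ and $n\geq0$.
The $X$-normal form of $t^ny$ has symbol $\gamma$ at position $\pi$ if and only if some $n$-valid run from $y\in Z$ reads $\pi$ and ends at a state with symbol $\gamma$.
\end{lemma}

\begin{proof}
Let $z\in Z\setminus Y$ and $l\geq0$.
By the choice of $Y$, applying $t^l$ to the $Y$-parent of $z$ gives the $X$-parent of $t^lz$.
So the $X$-normal form of $t^lz$ has $r_j$ at its root, and its arguments are the $X$-normal forms of the $t^lz_i$.
For $z\in Y$ and $l\geq1$, we have $t^lz=t^{l-1}(tz)$.
By induction on its length, an $n$-valid run of weight $e$ that reads $\pi$ and ends at $z$ thus shows that the subterm at $\pi$ represents $t^{n-e}z$.

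Conversely, any position can be read by the following rule: at a state of $Y$, take the first silent transition if the weight so far is less than $n$, and the second one otherwise.
This rule gives an $n$-valid run, and it reaches a state with a symbol after finitely many silent steps.
\end{proof}

\subsection{Equations with unknown exponents}

\begin{proposition}\label{prop:equations}
Given $t_1,\dots,t_p\in\Aut A$, elements $b_1,\dots,b_p\in A$ and terms $u$ and $u'$, the solutions $(n_1,\dots,n_p)\in\Z^p$ of
\[ u(t_1^{n_1}b_1,\dots,t_p^{n_p}b_p)=u'(t_1^{n_1}b_1,\dots,t_p^{n_p}b_p) \]
form a computable Presburger set.
\end{proposition}

\begin{proof}
Distinguishing cases according to signs, and inverting some of the $t_i$, we may assume that all $n_i\geq0$.
Let $Y_i$ be the basis given by Lemma~\ref{lem:ray} for $t_i$, and write $b_i$ as a term in $Y_i$.
Then $t_i^{n_i}b_i$ is the same term evaluated at the elements $t_i^{n_i}y$ with $y\in Y_i$.
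Since Presburger formulas can equate variables, we may assume that $b_i\in Y_i$.

Let $\tau_i$ be the $X$-normal form of $t_i^{n_i}b_i$.
For fixed positions $\pi,\pi'$ and a fixed symbol $\gamma$, consider the conditions:
\begin{enumerate}
\item[(i)] $\tau_i$ has symbol $\gamma$ at $\pi$;
\item[(ii)] $\tau_i$ has a subterm at $\pi$, $\tau_j$ has a subterm at $\pi'$, and these subterms are equal.
\end{enumerate}
Condition (i) is Presburger by Lemma~\ref{lem:automaton} and (F4), and hence so is the existence of the subterms in (ii).
These subterms differ if and only if, for some word $\xi$, the symbols of $\tau_i$ at $\pi\xi$ and of $\tau_j$ at $\pi'\xi$ exist and differ.
Run the two automata side by side, recording their weights separately.
Let the first read $\pi$ and the second read $\pi'$, and then let both read a common word $\xi$.
This is again a finite automaton.
For each pair of final states with different symbols, (F4) describes the possible pairs of weights, and validity compares these weights with $n_i$ and $n_j$.
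So (ii) is Presburger too, and all these formulas are computable.

It remains to express the equation as a Boolean combination of conditions (i) and (ii).
Call \emph{pattern} a fixed term whose variables are replaced by subterms of the $\tau_i$ at fixed positions.
Whether two patterns are identical terms is such a Boolean combination, as we see by comparing them from the root.
We claim that there is a computable finite case distinction, made of such combinations, in each case of which the normal form of $u(\tau_1,\dots,\tau_p)$ is a known pattern.
This is clear when $u$ is a variable.
For the inductive step, consider $r_j(v_1,\dots,v_m)$, where the $v_i$ are reduced patterns.
This term is reducible exactly when each $v_i$ has $\bar r_i$ at its root and all the $v_i$ have identical lists of arguments.
These are conditions of the allowed kind.
If they hold, the normal form is the $j$-th argument of $v_1$, and otherwise it is $r_j(v_1,\dots,v_m)$.
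Both are patterns, which proves the claim.
We finish by applying the claim to $u$ and $u'$ and comparing the resulting patterns.
\end{proof}

\subsection{Isomorphisms of recurrent actions}

\begin{proposition}\label{prop:recurrent}
It is decidable whether two recurrent actions $B$ and $B'$ are isomorphic.
The automorphism group $C$ of a recurrent action is finitely generated and virtually abelian, and generators for it can be computed.
\end{proposition}

\begin{proof}
Take bases $T$ and $T'$ with certificates $(a_i,h_i,u_y)$ and $(a'_j,h'_j,u'_{y'})$.
An isomorphism $f\colon B\to B'$ sends $h_i$-recurrent cells to $h_i$-recurrent cells.
By Lemma~\ref{lem:recurrent}, there are integers $n_i$ and $m_j$ such that
\begin{equation}\label{eq:parameters}
f(a_i)=h_i^{n_i}z_i,\qquad f^{-1}(a'_j)=(h'_j)^{m_j}z'_j,
\end{equation}
where $z_i$ is an input of a cell of $W(T',h_iT')$ and $z'_j$ is an input of a cell of $W(T,h'_jT)$.
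This leaves a computable finite list of possibilities for the tuples $z$ and $z'$.

Fix any tuples $z$ and $z'$ that have the same colors as $(a_i)$ and $(a'_j)$.
For integer vectors $n$ and $m$, define algebra homomorphisms $\varphi\colon B\to B'$ and $\psi\colon B'\to B$ on the bases by
\[ \varphi(y)=u_y\big((h_i^{n_i}z_i)_i\big),\qquad \psi(y')=u'_{y'}\big(((h'_j)^{m_j}z'_j)_j\big). \]
Consider the following finite system in the unknowns $n$ and $m$, where $y\in T$, $y'\in T'$ and $s\in\{s_1,\dots,s_k\}$:
\begin{align}
\varphi(sy)&=s\varphi(y), & \psi(sy')&=s\psi(y'), \label{eq:E1}\\
\varphi(a_i)&=h_i^{n_i}z_i, & \psi(a'_j)&=(h'_j)^{m_j}z'_j, \label{eq:E2}\\
\psi(z_i)&=h_i^{-n_i}a_i, & \varphi(z'_j)&=(h'_j)^{-m_j}a'_j. \label{eq:E3}
\end{align}
If an isomorphism $f$ satisfies \eqref{eq:parameters}, then $\varphi=f$ and $\psi=f^{-1}$, so the system holds.
Conversely, suppose that it holds.
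Then $\varphi$ and $\psi$ are equivariant by \eqref{eq:E1}, and
\[ \psi\varphi(a_i)=\psi(h_i^{n_i}z_i)=h_i^{n_i}\psi(z_i)=a_i. \]
The $a_i$ generate $B$, so $\psi\varphi$ is the identity, and so is $\varphi\psi$ by symmetry.
Thus $\varphi$ is an isomorphism satisfying \eqref{eq:parameters}.

The elements $sy$, $a_i$ and $z'_j$ are fixed terms in $T$, so their images under $\varphi$ are fixed terms in the elements $h_i^{n_i}z_i$.
Moreover, $s\varphi(y)$ is the term $u_y$ evaluated at the elements $(sh_is^{-1})^{n_i}(sz_i)$.
The same holds for $\psi$.
Every equation of the system therefore has the form treated in Proposition~\ref{prop:equations}, with some exponents equal or opposite.
The solutions form a computable Presburger set, and (F3) decides whether it is empty.
Going through the finite list of pairs $(z,z')$ decides whether $B$ and $B'$ are isomorphic.

Now take $B'=B$, and let $C_0\leq C$ consist of those $f$ with $f(a_i)=h_i^{n_i}a_i$ for some integers $n_1,\dots,n_p$.
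These integers are unique by Lemma~\ref{lem:recurrent}.
Since $f$ commutes with each $h_i$ and the $a_i$ generate $B$, the map $f\mapsto(n_i)$ is an injective homomorphism $C_0\to\Z^p$.
Its image $\Lambda$ is a computable Presburger set: take $z_i=a_i$, project the solutions of the system to $n$, and take the union over the listed $z'$.
In a decomposition of $\Lambda$ as in (F3), the vectors $b$ and $q_i$ belong to the group $\Lambda$ and generate it.
So we can compute generators of $C_0$.

Finally, if $f_1,f_2\in C$ satisfy \eqref{eq:parameters} with the same $z$, then $f_1^{-1}f_2\in C_0$.
Hence $C_0$ has finite index in $C$.
Choosing one solution of each solvable system on our list gives elements of all its left cosets.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:centralizers}]
Propositions~\ref{prop:finite} and~\ref{prop:recurrent} complete Algorithm~\ref{alg:main}, and every step is uniform in $\Pres$.
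When a conjugator exists, it can be found by enumerating diagrams.
Example~\ref{ex:shift} gives the statement about $\G(\Gamma|Y)$.

The centralizer of $\gen{g_1,\dots,g_k}$ is the automorphism group of the corresponding action.
By Proposition~\ref{prop:product}, it is the direct product of the automorphism groups $C_1$ of the finite part and $C_2$ of the recurrent part.
These are described by Propositions~\ref{prop:aut} and~\ref{prop:recurrent}.
\end{proof}


\section{Planar diagram groups}

It remains to decide when a conjugator can be chosen without crossings.

\subsection{Planar structures}

A move on a linearly ordered basis is \textbf{planar} if its inputs are consecutive and in order.
The outputs then take their place, in order.
A \textbf{planar structure} on $A$ is a class of ordered bases under planar moves.
An isomorphism between algebras with planar structures is \textbf{planar} if it maps one structure to the other.
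Under Proposition~\ref{prop:aut}, the group $\PD_w(\Pres)$ consists of the automorphisms of $A(X_w)$ that preserve the class of $X_w$.

A planar diagram stays planar when a dipole is canceled, and its transistors can be applied by planar moves in any order compatible with its wires \cite[Section 3]{GS97}.
In our language this reads as follows.
\begin{enumerate}
\item[(P)] If two ordered bases belong to the same planar structure, then every geodesic between them consists of planar moves and turns one order into the other.
\end{enumerate}
In particular, the bases of a planar structure form a convex set, and we can decide whether two ordered bases define the same structure.

\begin{lemma}\label{lem:aperiodic}
If an element $a$ of some basis has a finite orbit, then $a\notin\Rec(A)$.
\end{lemma}

\begin{proof}
An $h$-recurrent cell is $h^n$-recurrent for every $n\geq1$.
So $\Rec(A)$ does not change when we replace $\FF$ by the stabilizer of $a$, which has finite index.
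Now apply Lemma~\ref{lem:upper} with $S=\{a\}$.
\end{proof}

\begin{lemma}\label{lem:structures}
A recurrent action has only finitely many invariant planar structures.
\end{lemma}

\begin{proof}
Let $\K$ and $\K'$ be disjoint non-empty convex sets of bases, and choose $Y\in\K$ and $Y'\in\K'$ as close as possible.
Each $c\in W(Y,Y')$ belongs to $\omega(Z)$ for all $Z\in\K$, since otherwise the median of $Y,Y',Z$ would be a basis of $\K$ closer to $Y'$.
Likewise, $c$ belongs to no $\omega(Z')$ with $Z'\in\K'$.
The cells that separate $\K$ from $\K'$ in this sense therefore form the non-empty finite set $W(Y,Y')$.
If $\K$ and $\K'$ were invariant, this set would be invariant too.
The inputs of its cells would have finite orbits, and they belong to bases by Lemma~\ref{lem:W}(c).
This contradicts Lemma~\ref{lem:aperiodic}, so any two non-empty invariant convex sets meet.

For such a set $\K$, let $E(\K)$ be the union of the sets $W(Y,Z)$ with $Y,Z\in\K$.
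Given a basis $X$, the invariant convex set
\[ \K_0=\Big\{Y \;\Big|\; \omega(Y)\supseteq\bigcap\nolimits_{h\in\FF}\omega(hX)\Big\} \]
contains $X$, and each cell of $E(\K_0)$ lies in some $W(hX,h'X)$.
As in the proof of Theorem~\ref{thm:splitting}, these cells form finitely many orbits.
Choose $\K$ so that $E(\K)$ has as few orbits as possible, and let $\K'$ be any non-empty invariant convex set.
By minimality, $E(\K\cap\K')=E(\K)$.
If there were a basis $Y\in\K\setminus\K'$, a cell separating $\{Y\}$ from $\K\cap\K'$ would belong to $E(\K)$ but not to $E(\K\cap\K')$.
Hence $\K\subseteq\K'$.

Fix $Y\in\K$.
Every invariant planar structure contains an ordering of $Y$, so there are at most $|Y|!$ of them.
\end{proof}

\begin{proposition}\label{prop:planar}
Given recurrent actions $B$ and $B'$ with invariant planar structures $\Pi$ and $\Pi'$, it is decidable whether there is a planar isomorphism of actions $B\to B'$.
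\end{proposition}

\begin{proof}
Using Proposition~\ref{prop:recurrent}, decide whether there is any isomorphism $f$, and if so find one, together with generators of the automorphism group $C$ of the action $B$.
A planar isomorphism exists if and only if $f^{-1}\Pi'$ lies in the $C$-orbit of $\Pi$.
This orbit is finite by Lemma~\ref{lem:structures}.
We compute it by applying the generators until no new structure appears.
\end{proof}

\subsection{Solving the planar problem}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The two tuples give actions $A$ and $A'$ with invariant planar structures $\Pi$ and $\Pi'$.
We must decide whether there is a planar isomorphism between them.
By Theorem~\ref{thm:splitting} and (P), a search finds splittings $Y=S\sqcup T$ in $\Pi$ and $Y'=S'\sqcup T'$ in $\Pi'$.
Cut $Y$ into \emph{blocks}, the maximal intervals contained in $S$ or in $T$, and do the same for $Y'$.

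For $h\in\FF$, the moves along a geodesic from $Y$ to $hY$ are planar and have no input in $S$.
They preserve the order of $S$ and transform each $T$-block separately.
Since $h$ maps the order of $Y$ to that of $hY$, it fixes $S$ pointwise and maps each $T$-block to its transform.
Thus each block generates an invariant subalgebra, on which it defines an invariant planar structure.
For a $T$-block, this action is recurrent.
Indeed, the invariant finite set in any of its splittings lies in $\Rec(A)$ and is part of a basis of $A$, so it is empty by Lemma~\ref{lem:aperiodic}.

Suppose that $f\colon A\to A'$ is a planar isomorphism.
By Proposition~\ref{prop:product}, we obtain a geodesic from $f(Y)$ to $Y'$ by moving first from $f(S)$ to $S'$ inside $\gen{S'}$ and then from $f(T)$ to $T'$ inside $\gen{T'}$.
These moves are planar by (P), so each of them takes place within one block.
No block disappears, because relations have non-empty sides.
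Hence $Y$ and $Y'$ have the same sequence of block types, and $f$ restricts to planar isomorphisms between the actions generated by corresponding blocks.
Conversely, any such family of isomorphisms extends to a planar isomorphism $A\to A'$.

We can therefore compare the blocks one pair at a time.
For $T$-blocks we use Proposition~\ref{prop:planar}.
On $S$-blocks the action is trivial, so a planar isomorphism exists exactly when the two blocks spell words that are equal in the semigroup presented by $\Pres$.
This is decidable by hypothesis.
\end{proof}


\end{document}
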